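\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\ex}{ex}

\begin{document}
\title{The discrepancy of random hypergraphs for all sizes and densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the discrepancy of the two standard random hypergraphs with $n$ vertices and $m$ edges. In $\cH_1$ each vertex joins exactly $t=pm$ random edges, and in $\cH_2$ it joins each edge independently with probability $p$. The following hold in both models.
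\begin{itemize}
\item For all $m$ and all $p\le 1/2$, the discrepancy is $(1+o(1))r^*+O(1)$ in probability, where $r^*$ is the value predicted by the first moment.
\item For $t\to\infty$ and even $n\ge m$, the threshold for discrepancy $1$ is
$n=\frac m2\log_2\bigl(\frac\pi8\,t(1-p)\log_2t\bigr)+o(m)$.
\end{itemize}
Earlier proofs of constant discrepancy required $n=\Omega(m^3\log^2m)$ in $\cH_1$ and $n=\Omega(m\log m)$ in $\cH_2$.
\end{abstract}

\section{Introduction}

A coloring of a hypergraph $\cH=(V,E)$ is a vector $x\in\{\pm1\}^V$. The discrepancy measures how evenly a single coloring can split all the edges:
\[
\disc(\cH)=\min_{x\in\{\pm1\}^V}\ \max_{e\in E}\Bigl|\sum_{v\in e}x_v\Bigr|.
\]
Spencer~\cite{Spe85} proved that $n$ edges on $n$ vertices have discrepancy $O(\sqrt n)$. Bansal~\cite{Ban10} and Lovett and Meka~\cite{LM15} made this algorithmic. For maximum degree $t$, Beck and Fiala~\cite{BF81} proved the bound $2t-1$ and conjectured $O(\sqrt t)$. Their conjecture was recently proved by Guo, Fang and Lu~\cite{GFL26}; see also~\cite{KL26}.

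\subsection{Discrepancy in random settings}

Take $n$ vertices and $m$ edges. In $\cH_1$, each vertex independently joins a uniformly random set of $t$ edges. In $\cH_2$, all incidences are independent and have probability $p$. Throughout, $0<p\le1/2$ and
\[
t=pm,\qquad d=pn,\qquad \sigma^2=np(1-p).
\]
Thus $d$ is the mean edge size, and $t$ is an integer in $\cH_1$.

Ezra and Lovett~\cite{EL19} introduced $\cH_1$ and proved the bound $O(\sqrt{t\log t})$ for $m\ge n$. Potukuchi~\cite{Pot18,Pot19} and Bansal and Meka~\cite{BM20} obtained $O(\sqrt t)$ in wide ranges. That bound now holds for every hypergraph, but for random ones it can be far from the truth unless $m\asymp n$. MacRury, Masa\v r\'ik, Pai and P\'erez-Gim\'enez~\cite{MMPP} proved lower bounds in both models when $d,t\to\infty$. They matched these up to a constant factor when $m\gg n$ and $t\ge(m/n)^{1+\eps}$, and they left the order of the discrepancy open for $n/\log n\ll m\ll n$.

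When $n$ is much larger than $m$, the discrepancy is constant. In $\cH_2$ it is at most $1$ once $n\ge Cm\log m$. Following work of Hoberg and Rothvoss~\cite{HR19}, this was shown by Potukuchi~\cite{Pot18} for $p=1/2$ and by Altschuler and Niles-Weed~\cite{ANW22} for all $p$. The latter paper also treats all $m=o(n)$ for matrices with Poisson entries. These arguments use independence of the edges. In $\cH_1$, constant discrepancy was known only for $n=\Omega(m^3\log^2m)$, by Franks and Saks~\cite{FS20}, with nothing better than $O(\sqrt t)$ between this range and $n\asymp m$ (see the discussion in~\cite{MMPP}).

Our first result gives one formula for both models and all parameters. Let $X$ be the difference of two independent $\operatorname{Bin}(\lfloor n/2\rfloor,p)$ variables, and put
\[
r^*=\min\bigl\{r\in\mathbb Z_{\ge0}:\ \Pr(|X|\le r)\ge2^{-n/m}\bigr\}.
\]

\begin{theorem}\label{thm:main}
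Let $n\to\infty$, let $m\ge1$ and $p\le1/2$ depend arbitrarily on $n$, and let $\cH$ be $\cH_1$ or $\cH_2$.
\begin{itemize}
\item[1.] If $r^*\to\infty$, then $\disc(\cH)/r^*\to1$ in probability.
\item[2.] If $r^*=O(1)$, then $\disc(\cH)$ is bounded in probability.
\end{itemize}
If $m/n\to\infty$, then for each fixed $\eps\in(0,1)$ a randomized polynomial-time algorithm finds, with high probability, a coloring of discrepancy at most $(1+\eps)r^*+O(1/\eps)$.
\end{theorem}

For example, suppose $d\to\infty$. Then $r^*\sim\sigma\sqrt{2\log(m/n)}$ if $1\ll\log(m/n)\ll d$. If $m/n\to\alpha\in(0,\infty)$, then $r^*\sim\kappa\sigma$, where $\Pr(|N(0,1)|\le\kappa)=2^{-1/\alpha}$. If $m=o(n)$, then $r^*=(1+o(1))D+O(1)$, where
\[
D=\sqrt{\pi/2}\;\sigma\,2^{-n/m}.
\]
In this last range we can remove the additive error. Let $g(u)$ be the least positive integer $r$ with $r(r+1)\ge u^2$.

\begin{theorem}\label{thm:wide}
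Let $n$ be even, $m\to\infty$, $m=o(n)$ and $d\to\infty$ (the last is automatic in $\cH_1$). In both models, for each fixed $\eps\in(0,1)$, with high probability
\[
g\bigl((1-\eps)D\bigr)\le\disc(\cH)\le g\bigl((1+\eps)D\bigr).
\]
\end{theorem}

\begin{corollary}\label{cor:threshold}
Let $t\to\infty$, let $n\ge m$ be even, and put $n_0=\frac m2\log_2\bigl(\frac\pi8\,t(1-p)\log_2t\bigr)$. Fix $\eps>0$. In both models, with high probability, $\disc(\cH)=1$ if $n\ge n_0+\eps m$, and $\disc(\cH)\ge2$ if $n\le n_0-\eps m$.
\end{corollary}

For odd $n$, the bounds of Theorem~\ref{thm:wide} hold up to an additive $1$, since we may delete a vertex. The parity of $n$ does play a role in $\cH_1$: the edge sums add up to $t\sum_vx_v$, so for odd $n$ a coloring of discrepancy $1$ needs at least $t$ edges of odd size.

To handle the dependence between the edges of $\cH_1$, we need the joint law of their sizes. For $v\in\{0,\dots,N\}^m$ with $\sum_iv_i=tN$, let $P_N(v)$ be the probability that $\cH_1$ on $N$ vertices has edge sizes $v$. Define $F_N$ and $Q_N$ by
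\[
P_N(v)=F_N(v)\,\frac{\prod_i\binom N{v_i}}{\binom{mN}{tN}},\qquad Q_N(v)=\frac{\sum_i(v_i-Np)^2}{mNp(1-p)}.
\]

\begin{theorem}\label{thm:enum}
Let $m\to\infty$, $N/m\to\infty$ and $1\le t\le m/2$, and fix $\Lambda>0$. Uniformly over $v$ with $Q_N(v)\le\Lambda$,
\[
F_N(v)=(1+o(1))\,e^{(Q_N(v)-1)/2}.
\]
\end{theorem}

This formula is known in various ranges; see Canfield, Greenhill and McKay~\cite{CGM08} and Liebenau and Wormald~\cite{LW23}. We need it for all $t$ and arbitrarily large $N/m$, so we give a proof in Section~\ref{sec:enum}. Like~\cite{LW23}, it works with ratios of neighboring values.

\subsection{Many edges vs.\ few edges}

The two halves of Theorem~\ref{thm:main} have different proofs. When $m=\Omega(n)$, the discrepancy is at least of the order of the typical edge sum of a random coloring. There is then room to start from a coloring that is good on most edges and repair it (Section~\ref{sec:tall}). When $m=o(n)$, the target is much smaller than a typical edge sum, and we use a second moment computation instead (Section~\ref{sec:wide}).

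\paragraph{Related work}
For independent Gaussian or $\pm1$ entries, the case $m\asymp n$ is the symmetric binary perceptron~\cite{APZ19,PX21,ALS21}. We use the threshold theorem of~\cite{ALS21} as an input. Nakajima and Sun~\cite{NS23} proved universality of perceptron thresholds for subgaussian entries. The analogue of $D$ for Gaussian matrices is due to Turner, Meka and Rigollet~\cite{TMR20}. Reserving columns to correct bad rows goes back to Kim and Roche~\cite{KR98}, and Li, Schramm and Zhou~\cite{LSZ25} combine linear programming with discrepancy rounding for the perceptron. Our second moment argument descends from~\cite{Pot18}, and conditioning it on the edge sizes is an idea of~\cite{ANW22}.

\section{Notation and preliminaries}

\subsection{General}

Let $M$ be the $m\times n$ incidence matrix, with rows $e_1,\dots,e_m$, so that $\disc(\cH)=\min_x\|Mx\|_\infty$. We write $M_J$ for its restriction to a set $J$ of columns. ``With high probability'' (w.h.p.) means with probability tending to $1$. All our claims can be checked along subsequences, so we assume whenever convenient that quantities such as $m/n$, $d$ and $t$ have limits in $[0,\infty]$. Note that $\sigma^2\asymp d$.

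The letters $c,C$ denote positive constants that may change from line to line. We write $(u)_+=\max(u,0)$, and $(u)_k$ for the falling factorial. The \emph{excess} of $u\in\R^m$ over $r$ is $\ex_r(u)=\sum_i(|u_i|-r)_+$.

\subsection{Probabilistic tools}

A \emph{Poisson binomial} variable is an integer translate of a sum of independent Bernoulli variables. Equivalently, its generating function has only real zeros. Examples are $X$ and hypergeometric variables. Such laws are log-concave, and they satisfy the Chernoff, Bernstein, Berry--Esseen and local limit estimates uniformly (see~\cite{Pit97}). In particular, if the variance $s^2$ tends to infinity, every value has probability at most $(1+o(1))/\sqrt{2\pi s^2}$.

In both models, for fixed real $x$, the coordinates of $Mx$ are negatively associated~\cite{JP83}. Hence $\E\prod_if_i((Mx)_i)\le\prod_i\E f_i((Mx)_i)$ if the $f_i\ge0$ are all increasing or all decreasing. We also use the following two theorems.

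\begin{theorem}[\cite{LM15}]\label{thm:LM}
Let $a_1,\dots,a_m\in\R^s$, $y\in[-1,1]^s$, $\delta>0$, and let $c_i\ge0$ satisfy $\sum_ie^{-c_i^2/16}\le s/16$. In randomized time $\operatorname{poly}(m,s,1/\delta)$ one can find $y'\in[-1,1]^s$ such that $|\ip{a_i}{y'-y}|\le c_i\|a_i\|_2$ for all $i$, and $|y'_j|\ge1-\delta$ for at least $s/2$ indices $j$.
\end{theorem}

\begin{theorem}[\cite{ALS21}]\label{thm:ALS}
Fix $\alpha,\kappa>0$ with $\Pr(|N(0,1)|\le\kappa)>2^{-1/\alpha}$. If $G$ is an $\lfloor\alpha n\rfloor\times n$ matrix of independent uniform signs, then w.h.p.\ $\|Gx\|_\infty\le\kappa\sqrt n$ for some coloring $x$.
\end{theorem}

The next lemma shows that, for upper bounds on probabilities, the rows of $\cH_1$ are almost as good as independent.

\begin{lemma}\label{lem:expose}
Let $t\to\infty$, $|J|\ge nt^{-1/8}$, $x\in\{\pm1\}^J$ and $k_0=\lceil mt^{-1/4}\rceil$. Suppose that $I_1,\dots,I_m\subseteq\mathbb Z$ each have probability at most $\theta\le1$ under every Poisson binomial law with variance at least $(1-3t^{-1/8})|J|p(1-p)$. Then in both models
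\[
\Pr\bigl((M_Jx)_i\in I_i\text{ for all }i\bigr)\le\theta^{m-k_0}+\exp(-nt^{1/8}/4).
\]
\end{lemma}

\begin{proof}
This is immediate in $\cH_2$. In $\cH_1$, expose the rows in order, as in~\cite{MMPP}. When $k$ rows remain, the next row has independent entries. Entry $j$ has mean $p_{jk}$, the fraction of ones among the last $k$ entries of column $j$.

Call column $j$ bad if $|p_{jk}-p|>pt^{-1/8}$ for some $k\ge k_0$. As $k$ decreases, $p_{jk}$ is a martingale, and $k_0p_{jk_0}$ is hypergeometric with mean at least $t^{3/4}$. By the Chernoff bound and Doob's inequality, a column is bad with probability at most $2e^{-\sqrt t/3}$. The columns are independent, so more than $|J|t^{-1/4}$ columns of $J$ are bad with probability at most
\[
2^{|J|}(2e^{-\sqrt t/3})^{|J|t^{-1/4}}\le\exp(-nt^{1/8}/4).
\]
Otherwise, each of the first $m-k_0$ values $(M_Jx)_i$ has conditional variance at least $(1-3t^{-1/8})|J|p(1-p)$. The probability that these values all have this conditional variance and all land in their sets is at most $\theta^{m-k_0}$.
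\end{proof}

\section{Discrepancy when $m=\Omega(n)$}\label{sec:tall}

\subsection{Proof overview}

We first show that a coloring with very small excess can be repaired at a constant cost. For sparse hypergraphs this is all we need. For denser ones we set aside a small \emph{reserve} of columns. A linear program on the reserve reduces a moderately small excess to a very small one, and partial coloring rounds its solution. It remains to supply a starting coloring. For $m\gg n$ any balanced coloring works, and for $m\asymp n$ we obtain one from Theorem~\ref{thm:ALS}.

\subsection{Repairing a small excess}

\begin{lemma}\label{lem:repair}
Suppose $\delta\to0$, $\delta d^4\le1$, and $K\ge2$ is an integer with $\delta^{K/4}\le n/m$. Then w.h.p.\ both of the following hold.
\begin{itemize}
\item[(a)] Every $y\in[-1,1]^n$ with at most $\delta n$ coordinates in $(-1,1)$ can be rounded to a coloring $x$ with $\|M(x-y)\|_\infty\le2K+4$.
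\item[(b)] If $r\ge0$ is an integer and some coloring $x$ has $\ex_r(Mx)\le\delta n/4$, then $\disc(\cH)\le r+3K+4$.
\end{itemize}
\end{lemma}

\begin{proof}
We claim that w.h.p.
\begin{equation}\label{eq:expand}
\sum_i(|e_i\cap S|-K)_+\le\tfrac32|S|\qquad\text{whenever }|S|\le\delta n.
\end{equation}
Fix $S$ of size $s\ge1$ and let $\theta=\frac34\log(n/s)$. Then $\E e^{\theta|e_i\cap S|}\le\exp(d(s/n)^{1/4})\le e$. By negative association,
\[
\E\exp\Bigl(\theta\sum_i(|e_i\cap S|-K)_+\Bigr)\le(1+e^{1-\theta K})^m\le\exp\bigl(em(s/n)^{3K/4}\bigr)\le e^{es},
\]
since $(s/n)^{3K/4-1}\le\delta^{K/4}\le n/m$. So \eqref{eq:expand} fails with probability at most $\sum_{1\le s\le\delta n}(en/s)^se^{es}(s/n)^{9s/8}=o(1)$.

For (a) we use the argument of Beck and Fiala. Let $S$ be the current set of fractional coordinates. By \eqref{eq:expand}, at most $|S|/2$ edges meet $S$ in more than $K+2$ vertices. Move the coordinates in $S$, keeping the sums of these edges fixed, until another coordinate reaches $\pm1$, and repeat. An edge sum changes only after the edge has at most $K+2$ fractional vertices, so it changes by at most $2K+4$ in total.

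For (b), start from $y=x$. While some $i$ has $|(My)_i|>r+K$, pick a vertex of $e_i$ whose sign agrees with that of $(My)_i$, set it to $0$, and charge the step to $i$. At any time, let $S$ be the set of zeros and $c_i$ the number of charges to $i$. Put $E_i=(|(Mx)_i|-r)_+$. If $c_i>0$, then just before the last charge to $i$,
\[
r+K+1\le|(My)_i|\le r+E_i-(c_i-1)+(|e_i\cap S|-c_i).
\]
Hence $|e_i\cap S|-K\ge2c_i-E_i$. Summing over the charged edges and using \eqref{eq:expand}, we see that $|S|\le\delta n$ implies $2|S|-\delta n/4\le\frac32|S|$, that is, $|S|\le\delta n/2$. If $\delta n<4$, there is no excess and no step is taken. Otherwise, as $|S|$ grows by one at a time, it never exceeds $\delta n/2$. So the process stops with $\|My\|_\infty\le r+K$, and we finish by (a).
\end{proof}

\begin{corollary}\label{cor:bounded}
If $m=O(n)$ and $d=O(1)$, then $r^*=O(1)$ and $\disc(\cH)$ is bounded in probability.
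\end{corollary}

\begin{proof}
Chebyshev's inequality gives $r^*=O(1)$. For any integer sequence $r\to\infty$ we have $\E\ex_r(M\one)=o(n)$. Lemma~\ref{lem:repair} with $K=2$ and $\delta\to0$ slowly gives $\disc(\cH)\le r+10$ w.h.p.
\end{proof}

\subsection{Using a reserve}

In this subsection we assume
\begin{equation}\label{eq:dense}
d\to\infty,\qquad cn\le m\le nd^{O(1)}.
\end{equation}
In particular $t\to\infty$. Fix $\eps>0$ and put $\ell=\log(2+m/n)=O(\log d)$ and $h=\eps\sigma\sqrt\ell$. Let $\beta>0$ be any constant that is small enough in terms of $\eps$ and $c$. Note that Lemma~\ref{lem:repair} applies with $\delta=d^{-5}$ and $K=O(1)$.

\begin{lemma}\label{lem:round}
W.h.p., every $y\in[-1,1]^n$ with at most $\beta n$ fractional coordinates can be rounded to a coloring $x$ with $\|M(x-y)\|_\infty\le h$.
\end{lemma}

\begin{proof}
Let $k_s=6sp+C_1\log d$, and consider a set $S$ of size $s$ with $d^{-5}n<s\le\beta n$. An edge meets $S$ in more than $k_s$ vertices with probability at most $2^{-k_s}$. By negative association, at least $s/32$ edges do so with probability at most $(32em2^{-k_s}/s)^{s/32}$. This is at most $d^{-6s}$ if $C_1$ is large. There are at most $(ed^5)^s$ sets of size $s$, so w.h.p.\ this happens for no $S$.

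Apply Theorem~\ref{thm:LM} to the set $S$ of fractional coordinates. Take $c_i=0$ if $|e_i\cap S|>k_s$, and $c_i=4\sqrt{\log(32m/s)}$ otherwise. Round the coordinates that end within $1/n$ of $\pm1$; over the whole process, this costs at most $1$ per edge. The step halves $s$ and changes each edge sum by $O(\sqrt{sp\log(32m/s)}+\log d)$. After $O(\log d)$ steps we have $s\le d^{-5}n$, and we finish by Lemma~\ref{lem:repair}(a). The total change is
\[
O\Bigl(\sqrt{\beta d\,(\ell+\log(32/\beta))}+\log^2d\Bigr)\le h.\qedhere
\]
\end{proof}

Let $a$ be a random column of $M$, and put $\|\lambda\|_*=\E|\ip a\lambda|$ for $\lambda\in\R^m$.

\begin{lemma}\label{lem:khin}
For all $\lambda,z\in\R^m$ we have $|\ip\lambda\one|\le\|\lambda\|_*/p$ and
\[
\ip\lambda z\le C_0\bigl(\|z\|_\infty/p+\|z\|_2/\sqrt p\bigr)\|\lambda\|_*,
\]
where $C_0$ is an absolute constant.
\end{lemma}

\begin{proof}
The first bound is Jensen's inequality, and it lets us assume $z\perp\one$. With probability at least $1/3$, the size $k$ of $a$ lies in $[t/2,t]$. Condition on such a $k$. Generate $a$ by choosing $k$ random disjoint ordered pairs $(i_l,j_l)$ and taking one element of each by a fair coin. Put $\alpha_l=\lambda_{i_l}-\lambda_{j_l}$ and $\gamma_l=z_{i_l}-z_{j_l}$. By the Khintchine and Cauchy--Schwarz inequalities,
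\[
\|\lambda\|_*\ge c\,\E\|\alpha\|_2\ge ck\,\E\frac{|\alpha_1\gamma_1|}{\|\gamma\|_2}.
\]
Given the first pair, $\E\|\gamma\|_2^2\le C(\|z\|_\infty^2+p\|z\|_2^2)$. Also $\E\alpha_1\gamma_1=2\ip\lambda z/(m-1)$. Jensen's inequality now gives $\|\lambda\|_*\ge cp\ip\lambda z/(\|z\|_\infty+\sqrt p\,\|z\|_2)$.
\end{proof}

Write $M=(M',B)$, where the reserve $B$ consists of the last $N=\lfloor\beta n\rfloor$ columns.

\begin{proposition}\label{prop:reserve}
Let $x$ be a random coloring of the columns of $M'$, and write $M'x=\mu\one+u$, where $(M',x,\mu)$ is independent of $B$. Suppose that $\mu/d\to0$ in probability, and that $\max_i\E|u_i|^q=O(d^{q/2})$ for every fixed $q\ge2$. Then for $r=r(n)\ge0$,
\[
\Pr\bigl(\disc(\cH)>r+3h\bigr)\le\Pr\Bigl(\sum_i(|u_i|-r)_+^2>\beta^3nd\Bigr)+o(1).
\]
\end{proposition}

\begin{proof}
Taking $q$ large shows that $\ex_{d^{2/3}}(u)\le nd^{-7}$ w.h.p. Condition on an outcome of $(M',x,\mu)$ for which this holds, $|\mu|\le\beta d/8$, and $\sum_i(|u_i|-r)_+^2\le\beta^3nd$. Let $a_1,\dots,a_N$ be the columns of $B$. By the minimax theorem,
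\[
V:=\min_{y\in[-1,1]^N}\ex_{r+h}(M'x+By)=\max_{\|\lambda\|_\infty\le1}\Bigl(\psi(\lambda)+\sum_j\bigl(\|\lambda\|_*-|\ip{a_j}\lambda|\bigr)\Bigr),
\]
where $\psi(\lambda)=\ip\lambda{M'x}-(r+h)\|\lambda\|_1-N\|\lambda\|_*$.

Let $\epsilon_1,\dots,\epsilon_N$ be independent uniform signs. Symmetrization gives $\E V\le\E\max_\lambda(\psi(\lambda)+2\sum_j\epsilon_j|\ip{a_j}\lambda|)$. The contraction principle~\cite[Lemma 5]{MZ03}, which allows an arbitrary additive term $\psi$, says that removing the absolute values does not decrease this expectation. Thus
\begin{equation}\label{eq:dual}
\E V\le\E\max_{\|\lambda\|_\infty\le1}\Bigl(\ip\lambda{\mu'\one+u+\xi}-(r+h)\|\lambda\|_1-N\|\lambda\|_*\Bigr),
\end{equation}
where $\mu'=\mu+2p\sum_j\epsilon_j$ and $\xi=2\sum_j\epsilon_j(a_j-p\one)$.

Split $u=u^1+u^2+u^3$ into parts of the same sign, with $|u^1_i|=\min(|u_i|,r)$ and $|u_i^2|=\min((|u_i|-r)_+,d^{2/3})$. Split $\xi$ in the same way, with $h$ in place of $r$. Given the signs, each $\xi_i$ is a sum of independent centered terms bounded by $2$, with total variance at most $4\beta\sigma^2$. Bernstein's inequality gives $\E\|\xi^3\|_1\le nd^{-7}$ and
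\[
\E\|\xi^2\|_2^2\le C\beta nd\exp\bigl(\ell-\eps^2\ell/(16\beta)\bigr)+o(n)\le\beta^3nd.
\]
Given the signs, the $\xi_i$ are negatively associated. So the Chernoff bound applies separately to the positive and negative parts of $\xi^2$, whose squared entries are at most $d^{4/3}$. Since $d\le n$, it follows that outside an event of probability $\exp(-\Omega(n^{2/3}))$ we have $\|\xi^2\|_2^2\le4\beta^3nd$, and also $|\mu'|\le\beta d/4$. In that case Lemma~\ref{lem:khin} gives, for every $\lambda$,
\[
\ip\lambda{\mu'\one+u^2+\xi^2}\le\bigl(\beta n/4+C_0(2nd^{-1/3}+3\beta^{3/2}n)\bigr)\|\lambda\|_*\le N\|\lambda\|_*.
\]
Also $\ip\lambda{u^1+\xi^1}\le(r+h)\|\lambda\|_1$. So the maximum in \eqref{eq:dual} is at most $\|u^3\|_1+\|\xi^3\|_1$. On the exceptional event it is at most $3mn=n^{O(1)}$.

Hence $\E V\le3nd^{-7}$, and $V\le nd^{-5}/4$ w.h.p. Rounding the optimal $y$ by Lemma~\ref{lem:round} gives a coloring whose excess over $r+2h$ is at most $V$. Lemma~\ref{lem:repair}(b) then gives $\disc(\cH)\le r+2h+O(1)$.
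\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} when $m/n\to\infty$}\label{sec:verytall}

Fix $\eps\in(0,1)$, and let $L=\log(m/n)$ and $T(r)=\Pr(X>r)$. The function $T$ is log-concave on the integers, and $T(-1)\ge1/2$. Since $1-2^{-n/m}\sim e^{-L}\log2$, we have $T(r^*)\le e^{-L}$ and $T(r^*-1)\ge e^{-L}/4$. Log-concavity gives
\begin{equation}\label{eq:tails}
T(r)\ge\tfrac14e^{-L(r+1)/r^*}\quad(0\le r<r^*),\qquad
T(r)\le\exp\Bigl(-L-\frac{L(r-r^*)}{2(r^*+1)}\Bigr)\quad(r\ge r^*).
\end{equation}

\emph{Lower bound.} Let $r=\lfloor(1-\eps)r^*\rfloor-1$, and assume $r\ge0$. It suffices to consider colorings $x$ with $\sum_jx_j\ge0$, for which $(Mx)_i$ stochastically dominates $X$. By negative association and \eqref{eq:tails},
\[
\Pr(\|Mx\|_\infty\le r)\le e^{-mT(r)}\le\exp(-ne^{\eps L}/4).
\]
A union bound gives $\disc(\cH)\ge\lfloor(1-\eps)r^*\rfloor$ w.h.p.

\emph{Upper bound when $d\le e^{\eps L/20}$.} Fix a coloring $x$ with $|\sum_jx_j|\le1$, and let $r=\lceil(1+\eps)(r^*+1)\rceil$. Bernstein's inequality gives $r^*=O(\sqrt{dL}+L)$. So by \eqref{eq:tails},
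\[
\E\ex_{r+1}(Mx)\le2m\sum_{k\ge r}T(k)=O\bigl(ne^{-\eps L/2}(1+\sqrt d)\bigr)=o(ne^{-\eps L/4}).
\]
Lemma~\ref{lem:repair}(b), with $\delta=e^{-\eps L/4}$ and $K=\lceil16/\eps\rceil$, gives $\disc(\cH)\le(1+\eps)r^*+O(1/\eps)$ w.h.p.

\emph{Upper bound when $d>e^{\eps L/20}$.} Now \eqref{eq:dense} holds and $L=O(\log d)$. Kolmogorov's exponential bounds give $r^*\sim\sigma\sqrt{2L}$. Apply Proposition~\ref{prop:reserve} to a fixed $x$ with $|\sum_jx_j|\le1$, with $\mu=p\sum_jx_j$ and $r=(1+\eps)\sigma\sqrt{2L}$. By Bernstein's inequality,
\[
\E\sum_i(|u_i|-r)_+^2=O(m\sigma^2e^{-(1+\eps)L})+o(n)=o(nd).
\]
Hence $\disc(\cH)\le(1+4\eps)r^*$ w.h.p.

Both upper bounds use only a linear program, Theorem~\ref{thm:LM} and the two procedures of Lemma~\ref{lem:repair}. These all run in polynomial time. \qed

\subsection{Proof of Theorem~\ref{thm:main} when $m/n\to\alpha\in(0,\infty)$}\label{sec:square}

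By Corollary~\ref{cor:bounded} we may assume $d\to\infty$. Then $t\asymp d$ and $r^*\sim\kappa\sigma$, where $\Pr(|N(0,1)|\le\kappa)=2^{-1/\alpha}$. Fix $\eps\in(0,\kappa)$.

For the lower bound, apply Lemma~\ref{lem:expose} to the event $\|Mx\|_\infty\le(\kappa-\eps)\sigma$. By the Berry--Esseen theorem we may take $\theta=\Pr(|N(0,1)|\le\kappa-\eps)+o(1)$. The event therefore has probability $o(2^{-n})$, uniformly in $x$.

For the upper bound, let $n'=n-\lfloor\beta n\rfloor$. Take $\beta$ so small that Theorem~\ref{thm:ALS} applies to $m\times n'$ matrices with margin $\kappa+\eps$. Put $r=(\kappa+2\eps)\sigma$. By Proposition~\ref{prop:reserve} and Markov's inequality, the following claim, with $k$ arbitrarily large, gives $\disc(\cH)\le r+O(\eps\sigma)$ w.h.p.\ and completes the proof.

\begin{claim}
For each fixed $k$, there are $x,\mu,u$ satisfying the hypotheses of Proposition~\ref{prop:reserve} with $\E\sum_i(|u_i|-r)_+^2\le Cnd/k$ for large $n$, where $C$ does not depend on $k$.
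\end{claim}

\begin{proof}
\emph{The model $\cH_2$.} Let $W$ have entries $(M'_{ij}-p)/\sigma'$, where $\sigma'^2=n'p(1-p)$. Take a smooth $f:\R\to[0,1]$ with $f(s)=0$ for $|s|\le\kappa+\eps$ and $f(s)=1$ for $|s|\ge\kappa+2\eps$. Let $\Omega$ be the set of $x\in\{\pm1\}^{n'}$ with $|\sum_jx_j|\le n^{2/3}$, and define
\[
H(x)=\sum_if((Wx)_i),\qquad\Phi(\gamma)=-\E\log\Bigl(\frac1{|\Omega|}\sum_{x\in\Omega}e^{-\gamma H(x)}\Bigr).
\]

Suppose first that $W$ is replaced by $G/\sqrt{n'}$, with $G$ a random sign matrix. A uniformly chosen solution in Theorem~\ref{thm:ALS} is uniform on the cube, by symmetry under column sign changes. So it lies in $\Omega$ w.h.p., and $\Phi(\gamma)\le n\log2+o(n)$ for fixed $\gamma$. Now change the entries back one at a time, by Lindeberg's method~\cite{Cha06}. The first two moments agree, the third derivative of the logarithm in each entry is $O_\gamma(1)$, and the third absolute moments of all entries sum to $O(m/\sigma)=o(n)$. Hence $\Phi(\gamma)\le n$ for each fixed $\gamma$ and large $n$.

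The function $\Phi$ is increasing and concave, with $\Phi(0)=0$. So some $\gamma\in\{2^{k+1},\dots,2^{2k}\}$ satisfies $\Phi(\gamma)-\Phi(\gamma/2)\le n/k$, and then $\Phi'(\gamma)\le2n/(k\gamma)$. Sample $x\in\Omega$ with probability proportional to $e^{-\gamma H(x)}$, and put $Y=Wx$. Then
\begin{equation}\label{eq:energy}
\sum_i\Pr(|Y_i|>\kappa+2\eps)\le\E H(x)=\Phi'(\gamma)\le\frac{2n}{k\gamma}.
\end{equation}

To control large values of $Y_i$ we use the stability of this sampling rule, familiar from differential privacy~\cite{MT07}. Define the $i$th \emph{cavity law} by omitting the $i$th term of $H$ when sampling $x$. Since $0\le f\le1$, the true law of $(M',x)$ has density at most $e^\gamma$ with respect to it. Under the cavity law, $x$ is independent of row $i$, so $Y_i$ converges to $N(0,1)$ with all moments. Consequently $\E|Y_i|^q=O_{q,k}(1)$, and
\[
\E[Y_i^2;\,|Y_i|>2\sqrt\gamma]\le Ce^\gamma\sqrt\gamma\,e^{-2\gamma}+o(1)\le C/k.
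\]
Together with \eqref{eq:energy}, this gives $\sum_i\E[Y_i^2;\,|Y_i|>\kappa+2\eps]\le Cn/k$. Take $u=\sigma'Y$ and $\mu=p\sum_jx_j=o(d)$.

\emph{The model $\cH_1$.} Start from an $m\times n'$ matrix $M^\circ$ of the model $\cH_2$, with column sums $t_j$, and choose $x$ from $M^\circ$ as above. In each column, add or delete uniformly random ones until it has exactly $t$ ones. The result $M'=M^\circ+\Delta$ has the law of $\cH_1$.

Work under the $i$th cavity law. Condition on $x$ and on the other rows of $M^\circ$, whose column sums are $k_j\in\{t_j,t_j-1\}$. The entries $\Delta_{ij}\in\{0,\pm1\}$ are then independent in $j$, with means $\varphi(k_j)$, where
\[
\varphi(s)=(1-p)\frac{(t-s)_+}{m-s}-p\,\frac{(s+1-t)_+}{s+1}.
\]
The two terms are the probabilities of $+1$ and $-1$, and the first is read as $0$ at $s=m$. Each is at most $2(|s-t|+1)/m$, and $|\varphi(s+1)-\varphi(s)|=O(1/m)$.

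Put $\mu_1=\sum_jx_j\varphi(t_j)$ and $\zeta=\Delta x-\mu_1\one$. Then $\E|\mu_1|=O(\sqrt t)=o(d)$, and
\[
\zeta_i=\sum_jx_j(\Delta_{ij}-\varphi(k_j))+O(1).
\]
The conditional variance of this sum is at most $\frac4m\sum_j(|k_j-t|+1)$, which has $L^q$ norm $O_q(\sqrt t)$. By Rosenthal's inequality, $\E|\zeta_i|^q=O(d^{q/4})$ under the cavity law, and hence under the true law. So adding $\mu_1$ to $\mu$ and $\zeta$ to $u$ preserves all the required bounds.
\end{proof}

\section{Discrepancy when $m=o(n)$}\label{sec:wide}

Until Section~\ref{sec:finish} we assume the hypotheses of Theorem~\ref{thm:wide}.

\subsection{Edge sizes and the lower bound}

Let $w_i=|e_i|$. Call row $i$ \emph{regular} if $|w_i-d|\le d^{2/3}$. W.h.p.\ the vector $w$ is \emph{typical}, meaning that for suitable $o(1)$ terms
\begin{equation}\label{eq:typical}
\#\{i:w_i\text{ odd}\}=(\tfrac12+o(1))m,\qquad Q_n(w)=1+o(1),\qquad\sum_{i\text{ irregular}}(w_i+d)^2=o(m).
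\end{equation}
The first two follow from Chebyshev's inequality. Indeed, $\E(-1)^{w_i}$ and $\E(-1)^{w_i+w_j}$ tend to $0$ for $i\ne j$, and any two of the variables $(w_i-d)/\sigma$ converge with all moments to independent standard Gaussians. The third follows from the Chernoff bound and Markov's inequality.

Suppose that $n=O(m\log\sigma)$. Since $\sigma^2\le tn/m$, we then have $n=O(m\log t)$, $t\to\infty$ and $\log n=o(m)$. Lemma~\ref{lem:expose} and the local limit theorem give
\begin{equation}\label{eq:point}
\Pr(M_Jx=b)\le\bigl(2\pi|J|p(1-p)\bigr)^{-m/2}e^{o(m)}\qquad(|J|\ge nt^{-1/8},\ b\in\mathbb Z^m).
\end{equation}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:wide}]
An edge of odd size forces $\disc(\cH)\ge1$. So we may assume that $r=g((1-\eps)D)-1$ is at least $1$. Then $D>1$, so $n=O(m\log\sigma)$. If $w$ is typical, then $Mx$ has $(\frac12+o(1))m$ odd coordinates. The number of such integer vectors in $[-r,r]^m$ is at most $2^m(r(r+1))^{m/2}e^{o(m)}$. By \eqref{eq:point}, the probability that $Mx$ equals one of them for some $x$ is at most
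\[
\bigl(\sqrt{r(r+1)}/D\bigr)^me^{o(m)}\le(1-\eps)^me^{o(m)}=o(1).\qedhere
\]
\end{proof}

\subsection{First moment}

Let $r=g((1+\eps)D)$, and note that $r=o(\sigma)$ and $r=O(\sqrt m)$. Condition on a typical $w$, and write $\Pr_1$ and $\Pr_2$ for the conditional laws in the two models. Under $\Pr_2$ the edges are independent uniform subsets of sizes $w_i$. Let $\cX$ be the set of \emph{balanced} colorings, those with $\sum_jx_j=0$.

Divide the rows into four classes by regularity and by the parity of $w_i$. Assign the number $0$ to each class, except that an odd class of odd size is assigned $\pm1$, with opposite signs if there are two such classes. Let $\cB$ be the set of $b\in\mathbb Z^m$ such that:
\begin{itemize}
\item $b_i\equiv w_i\pmod2$ for all $i$;
\item $|b_i|\le r$ on regular rows, and $|b_i|\le1$ on irregular rows;
\item the sum of $b$ over each class is the assigned number.
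\end{itemize}
In $\cH_1$ the total $\sum_iw_i=tn$ is even, so $\sum_ib_i=0$ for $b\in\cB$. By symmetry and unimodality, each class constraint keeps at least a fraction $1/(mr+1)$ of the choices. With \eqref{eq:typical} this gives
\begin{equation}\label{eq:B}
|\cB|\ge(r(r+1))^{m/2}e^{-o(m)}.
\end{equation}

We compare the two models as follows. Partition the columns into $l=O(1)$ blocks of sizes $n_k\asymp n$. Let $\mathcal E$ be the event that block $k$ has row sums $v^k$ for each $k$, where $\sum_iv^k_i=tn_k$ and $\sum_kv^k=w$. Put $\tau=\sqrt{2\pi m\sigma^2}$. By the definition of $F$ and Stirling's formula,
\begin{equation}\label{eq:blocks}
\Pr\nolimits_1(\mathcal E)=\frac{\prod_kP_{n_k}(v^k)}{P_n(w)}=(1+o(1))\,\tau^{l-1}\,\frac{\prod_k\sqrt{n_k/n}\,F_{n_k}(v^k)}{F_n(w)}\,\Pr\nolimits_2(\mathcal E).
\end{equation}

\begin{claim}\label{claim:first}
Uniformly over $x\in\cX$ and $b\in\cB$,
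\[
\Pr\nolimits_2(Mx=b)\ge\Bigl(\frac2{\pi\sigma^2}\Bigr)^{m/2}e^{-o(m)},\qquad\Pr\nolimits_1(Mx=b)=(1+o(1))\frac{\tau}{2\sqrt e}\Pr\nolimits_2(Mx=b).
\]
\end{claim}

\begin{proof}
Under $\Pr_2$, a regular row takes the value $b_i$ with probability $(1+o(1))\sqrt{2/\pi}/\sigma$, by the local limit theorem. For an irregular row, $b_i$ is a mode, so it has probability at least $1/(w_i+1)$. Now use \eqref{eq:typical}.

For the second statement, $Mx=b$ means that the two color classes have row sums $(w\pm b)/2$. These vectors have $Q_{n/2}=\frac12+o(1)$. Apply \eqref{eq:blocks} and Theorem~\ref{thm:enum}.
\end{proof}

In the model $\cH_j$, we count good colorings with weights:
\[
Z=\sum_{x\in\cX}Z_x,\qquad Z_x=\frac1{|\cX||\cB|}\sum_{b\in\cB}\frac{\mathbb{I}[Mx=b]}{\Pr_j(Mx=b)}.
\]
Then $\E[Z\mid w]=1$, and $Z>0$ implies $\disc(\cH)\le r$. By \eqref{eq:B} and Claim~\ref{claim:first}, $Z_x\le1/\Xi$ for a number $\Xi$, independent of $w$, of the form
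\begin{equation}\label{eq:Xi}
\Xi=\frac{1}{n+1}\bigl(\sqrt{r(r+1)}/D\bigr)^me^{-o(m)}.
\end{equation}
For $x,y\in\cX$ with overlap $\rho=\ip xy/n$, we have $\E[Z_xZ_y\mid w]=|\cX|^{-2}\,\E_{b,b'}R_j(b,b')$. Here $b,b'$ are independent and uniform in $\cB$, and
\[
R_j(b,b')=\frac{\Pr_j(Mx=b,\ My=b')}{\Pr_j(Mx=b)\Pr_j(My=b')}.
\]

\subsection{Two colorings and one edge}

The next estimate has error $O(1/n)$ at $\rho=0$, however small the edge is. It plays the role of the Stein's method estimates in~\cite{ANW22}.

\begin{lemma}\label{lem:onerow}
Let $x,y\in\cX$ have overlap $|\rho|\le10^{-3}$, and let $a$ be a uniformly random subset of $[n]$ of size $0<w<n$. Put $U=\ip ax$, $U'=\ip ay$ and $s^2=w(n-w)/(n-1)$. If $b\equiv b'\equiv w\pmod 2$ and $|b|,|b'|\le s$, then
\[
\frac{\Pr(U=b,\,U'=b')}{\Pr(U=b)\Pr(U'=b')}=1+\frac{\rho bb'}{s^2}+O\Bigl(\rho^2+\frac1n\Bigr).
\]
\end{lemma}

\begin{proof}
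By complementing $a$ we may assume $w\le n/2$. The orthonormal polynomials $\phi_0,\dots,\phi_w$ of $U$ are Hahn polynomials with both parameters equal to $-n/2-1$; see~\cite[\S9.5]{KLS10}. The rescaled polynomials $H_k=\phi_k/\phi_k(w)$ satisfy $uH_k(u)=A_kH_{k+1}(u)+C_kH_{k-1}(u)$, where
\[
A_k=\frac{(n+1-k)(w-k)}{n+1-2k},\qquad C_k=\frac{k(n+1-w-k)}{n+1-2k},\qquad A_k+C_k=w.
\]
Hence $u\phi_k=\alpha_{k+1}\phi_{k+1}+\alpha_k\phi_{k-1}$ with $\alpha_k^2=A_{k-1}C_k$, and $\phi_k(w)^2=\prod_{l=1}^kA_{l-1}/C_l$. Note that $k/2\le C_k\le k$. It follows that $\alpha_k^2\ge k(w-k+1)/2\ge s^2/2$ and $\alpha_k^2\le8\alpha_{k+1}^2$. Since $\phi_1(b)=b/s$, induction gives $|\phi_k(b)|\le3^k$ for $|b|\le s$.

The terms of degree $k$ in the multilinear expansion of $U'^k$ are $k!\prod_{j\in I}y_ja_j$, for $|I|=k$. If $I$ has $i$ elements where $x=1$, then
\[
\E\Bigl[\prod_{j\in I}a_j\Bigm|U\Bigr]=\frac{((w+U)/2)_i\,((w-U)/2)_{k-i}}{(n/2)_i\,(n/2)_{k-i}}.
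\]
So $\E[U'^k\mid U]$ is a polynomial in $U$ of degree at most $k$, and its coefficient $\lambda_k$ of $U^k$ does not depend on $w$. As $(U,U')$ is exchangeable, $\E[\phi_k(U')\mid U]=\lambda_k\phi_k(U)$. The ratio in the lemma therefore equals
\[
\sum_{k=0}^w\lambda_k\phi_k(b)\phi_k(b').
\]

To compute $\lambda_k$, take $w=n/2$ and mark the corresponding objects with a tilde. Then $\tilde U=n/2$ forces $\tilde U'=\rho n/2$, so $\lambda_k=\tilde H_k(\rho n/2)$. Thus $\lambda_0=1$, $\lambda_1=\rho$, and
\[
\rho\lambda_k=(1-c_k)\lambda_{k+1}+c_k\lambda_{k-1},\qquad0\le c_k\le2k/n.
\]
Induction gives $|\lambda_k|\le(4|\rho|+4\sqrt{k/n})^k$ for $k\le n/4$. So the terms with $2\le k\le10^{-5}n$ sum to $O(\rho^2+1/n)$.

For $10^{-5}n<k\le n/2$, the product formula and Stirling's formula give
\[
\tilde\phi_k(n/2)^2=\binom nk-\binom n{k-1}\ge\frac{2^k}{n+1},\qquad\tilde\phi_k(\rho n/2)^2\le\frac1{\Pr(\tilde U=\rho n/2)}\le(n+1)^2e^{\rho^2n}.
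\]
Hence $|\lambda_k|\le e^{-cn}$ for large $n$. Finally, $\sum_k\phi_k(b)^2=1/\Pr(U=b)=O(\sqrt n)$, and likewise for $b'$. By Cauchy--Schwarz, these terms contribute $o(1/n)$.
\end{proof}

\begin{corollary}\label{cor:R2}
If $|\rho|\le10^{-3}$, then $\E_{b,b'}R_2(b,b')\le\exp(2|\rho|+Cm\rho^2+Cm/n)$.
\end{corollary}

\begin{proof}
Rows with $w_i\in\{0,n\}$ contribute a factor $1$. For the other rows let $s_i^2=w_i(n-w_i)/(n-1)$, so that $s_i\ge1$ and $|b_i|,|b_i'|\le s_i$. Lemma~\ref{lem:onerow} gives $R_2\le\exp(\rho I+Cm\rho^2+Cm/n)$, where $I=\sum_ib_ib_i'/s_i^2$.

Condition on $b'$ and on the multiset of values of $b$ in each class. Then $b$ is uniformly permuted within the classes, and a transposition changes $I$ by at most $4$. The prescribed class sums give $|\E I|\le2$. By Azuma's inequality, $\E e^{\rho I}\le\exp(2|\rho|+8m\rho^2)$.
\end{proof}

\subsection{Two colorings in $\cH_1$}

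We need crude bounds outside the range of Theorem~\ref{thm:enum}. They are proved in Section~\ref{sec:enum}.

\begin{lemma}\label{lem:crude}
Let $N\asymp n$ and $\Gamma_N(v)=\sum_i(v_i-Np)^2/(v_i+Np)$. Then $P_N(v)\le C^m\sigma^{1-m}e^{-c\Gamma_N(v)}$ for all $v$, and $P_N(v)\ge C^{-m}\sigma^{1-m}$ if $Q_N(v)\le2$.
\end{lemma}

\begin{lemma}\label{lem:transfer}
If $\rho=o(1)$, then $R_1(b,b')\le(1+o(1))R_2(b,b')+e^{-m}$, uniformly over $b,b'\in\cB$.
\end{lemma}

\begin{proof}
The sign patterns $++,+-,-+,--$ of $(x,y)$ define four blocks of columns, of sizes $n_k\sim n/4$. On the event $\{Mx=b,\,My=b'\}$, their row sums are
\[
v^1,\qquad v^2=\frac{w+b}2-v^1,\qquad v^3=\frac{w+b'}2-v^1,\qquad v^4=v^1-\frac{b+b'}2.
\]
We sum over $v^1$ with $\sum_iv_i^1=tn_1$. The other three blocks then have the right totals as well. Let $\Lambda$ be a large constant.

\emph{Terms with $Q_{n_k}(v^k)>\Lambda$ for some $k$.} Regular rows have $v_i^k\le2d$, and irregular rows are controlled by \eqref{eq:typical}. So $\Gamma_{n_k}(v^k)\ge c\Lambda m$. By Lemma~\ref{lem:crude}, such a term contributes to $R_1$ the amount
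\[
\frac{P_n(w)\prod_kP_{n_k}(v^k)}{\prod_\pm P_{n/2}(\frac{w\pm b}2)P_{n/2}(\frac{w\pm b'}2)}\le C^m\sigma^{1-m}e^{-c\Lambda m}e^{-c\Gamma_{n_1}(v^1)}.
\]
The first $m-1$ coordinates determine $v^1$, so the last factor sums to at most $(C\sigma)^{m-1}$. For large $\Lambda$, these terms total at most $e^{-m}$.

\emph{The remaining terms.} If $R_2=0$ there are none. Otherwise, let $\E'$ and $\Pr'$ refer to $\Pr_2$ conditioned on $\{Mx=b,\,My=b'\}$. By \eqref{eq:blocks}, Claim~\ref{claim:first} and Theorem~\ref{thm:enum}, the remaining terms total
\begin{equation}\label{eq:main}
(1+o(1))R_2\cdot\frac{e\tau}4\cdot\E'\Bigl[\prod_ke^{(Q_{n_k}(v^k)-1)/2};\ \sum_iv_i^1=tn_1,\ \max_kQ_{n_k}(v^k)\le\Lambda\Bigr].
\end{equation}

Under $\Pr'$, the $v_i^1$ are independent, with laws proportional to $\prod_k\binom{n_k}{v_i^k}$. These laws are Poisson binomial, because the coefficientwise product of polynomials with only real nonpositive zeros has only real zeros~\cite{Mal95}.

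For a regular row, put $z_i=v^1_i-n_1w_i/n$. Then
\[
v_i^k-n_kw_i/n=\pm z_i+O(r),\qquad v_i^k-n_kp=(\tfrac14+o(1))(w_i-d)\pm z_i+O(r).
\]
Apply the local limit theorem to the four laws $\operatorname{Bin}(n_k,w_i/n)$, each of variance $(1+o(1))\sigma^2/4$. It shows that the weight of $z_i=O(\sigma)$ is proportional to $(1+o(1))e^{-8z_i^2/\sigma^2}$. By log-concavity, $z_i/\sigma$ converges to $N(0,1/16)$ with all moments, uniformly over regular rows. In particular,
\[
\Pr{}'\Bigl(\sum_iv_i^1=tn_1\Bigr)\le(1+o(1))\,4/\tau.
\]
Moreover, by \eqref{eq:typical}, the sum of $(v_i^k-n_kp)^2$ over regular rows has mean $(\frac18+o(1))m\sigma^2$. Over any subset of the regular rows, it has variance $O(m\sigma^4)$. The irregular rows always contribute $o(m)$.

Split the regular rows into two nearly equal halves. For either half, the sum deviates from its mean by more than $m^{2/3}\sigma^2$ with probability $o(1)$. Given all rows outside the other half, the event $\sum_iv_i^1=tn_1$ still has probability $O(1/\tau)$. So, outside an event of probability $o(1/\tau)$, the condition $\sum_iv_i^1=tn_1$ implies $Q_{n_k}(v^k)=\frac12+o(1)$ for all $k$. The integrand in \eqref{eq:main} is bounded, so the expectation is at most $(1+o(1))\,4/(e\tau)$.
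\end{proof}

\subsection{Proof of Theorem~\ref{thm:wide} modulo Theorem~\ref{thm:enum}}

By Chebyshev's inequality, it suffices to show that $\E[Z^2\mid w]\le1+o(1)$ for a set of $w$ of probability $1-o(1)$. For independent uniform $x,y\in\cX$, Hoeffding's inequality gives
\begin{equation}\label{eq:overlap}
\Pr(|\rho|\ge\eta)\le2e^{-\eta^2n/4}.
\end{equation}

\emph{Pairs with $|\rho|>\eta$, for fixed $\eta>0$.} We show that these contribute $o(1)$. Recall that $Z_y\le1/\Xi$. So a set of pairs in which each $x$ has at most $k$ partners contributes at most $k/\Xi$. If $m\log\sigma=o(n)$, then $\Xi\ge2^ne^{-o(n)}$ by \eqref{eq:Xi}, and we are done by \eqref{eq:overlap}.

Suppose instead that $n=O(m\log\sigma)$, so that $\Xi\ge e^{\eps m/2}$. Let $\delta=(m/n)^2$, and let $J$ be the set where $x$ and $y$ differ. Each $x$ has only $\exp(O(\delta n\log(1/\delta)))=e^{o(m)}$ partners with $\min(|J|,|J^c|)\le\delta n$. These pairs contribute $o(1)$.

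For any other pair, $\|Mx\|_\infty\le r$ and $\|My\|_\infty\le r$ imply $\|M_Jx_J\|_\infty\le r$ and $\|M_{J^c}x_{J^c}\|_\infty\le r$. Without the conditioning on $w$, the last two events are independent. Since $\delta\ge t^{-1/8}$, \eqref{eq:point} bounds their joint probability by
\[
(3r)^{2m}(\delta\sigma^2)^{-m}e^{o(m)}=(r/\sigma)^{2m}e^{o(n)}.
\]
Also $\Xi\ge2^n(r/\sigma)^me^{-o(n)}$. By \eqref{eq:overlap}, the contribution of these pairs, averaged over typical $w$, is at most $\exp(-\eta^2n/4+o(n))$. By Markov's inequality it is $o(1)$ w.h.p.

\emph{Pairs with $|\rho|\le\eta$.} The conclusion above holds for each fixed $\eta$, hence for some sequence $\eta\to0$. For this sequence, Corollary~\ref{cor:R2} and Lemma~\ref{lem:transfer} bound the contribution of the remaining pairs, in either model, by
\[
(1+o(1))\,\E_{x,y}\exp(Cm\rho^2)+e^{-m}.
\]
This is $1+o(1)$, by \eqref{eq:overlap} and $m=o(n)$. \qed

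\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:threshold}}\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Sections~\ref{sec:verytall} and~\ref{sec:square} and Corollary~\ref{cor:bounded}, we may assume $m=o(n)$ and $d\to\infty$. If $m$ is bounded, then $r^*=0$ for large $n$, and $\disc(\cH)\le2m$ by~\cite{BF81}.

Otherwise, the local limit theorem gives $\Pr(|X|\le r)\sim(2r+1)/(\sqrt{2\pi}\,\sigma)$ for integers $0\le r=o(\sigma)$. Hence $r^*=(1+o(1))D+O(1)$, and Theorem~\ref{thm:wide} applies. If $n$ is odd, first delete a vertex. This changes the discrepancy by at most $1$ and $D$ by a factor $1+o(1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
If $n=O(m)$, then $r^*\to\infty$ and Theorem~\ref{thm:main} applies. Otherwise use Theorem~\ref{thm:wide}, noting that $g(u)=1$ exactly when $u^2\le2$. With $a=n/m$ we have $D^2=\frac\pi2t(1-p)\,a\,4^{-a}$. This decreases for $a\ge1$, and it equals $(2+o(1))4^{\mp\eps}$ at $a=n_0/m\pm\eps$.
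\end{proof}

\section{Edge sizes in $\cH_1$: Proof of Theorem~\ref{thm:enum}}\label{sec:enum}

Consider a uniformly random $m\times N$ zero-one matrix with column sums $t$ and row sums $v$. Put $q_i=v_i/N$, and identify columns with subsets of $[m]$. Given some of the columns, the others again form such a matrix. By symmetry, a column contains $i$ with probability $q_i$.

We use the theory of strongly Rayleigh measures, those whose generating polynomial is real stable~\cite{BBL09}. They are closed under complementation and under conditioning on an element. They are negatively correlated, and their intersection with a fixed set has Poisson binomial size.

The law of one column is strongly Rayleigh. Indeed, let $\mathsf e_t$ be the elementary symmetric polynomial of degree $t$ in $z_1,\dots,z_m$. The generating polynomial of the complement of a column, in variables $y_i$, is proportional to the coefficient of $z^v$ in $\mathsf e_t(z)^{N-1}\prod_i(z_i+y_i)$. This product is stable, and extracting a coefficient preserves stability.

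\begin{lemma}\label{lem:tworows}
For distinct rows $a,b$, let $\theta$ be the probability that a given column contains both. Then $\theta\le q_aq_b$. If $m,N\to\infty$ and $\max_i|q_i-p|=o(1)$, then uniformly
\[
\theta=q_aq_b\Bigl(1-(1+o(1))\frac{1-p}t\Bigr).
\]
\end{lemma}

\begin{proof}
The first statement is negative correlation. For the second, assume $v_av_b>0$. Let $S,T$ be two columns, put $W=|S\setminus T|$, and let $\mathcal E$ be the event that $a\in T\setminus S$ and $b\in S\setminus T$. Counting pairs of columns gives $\Pr(a\in T,\,b\in S)=(v_av_b-N\theta)/(N(N-1))$.

Given $S\cap T$ and $S\triangle T$, the set $T\setminus S$ is a uniformly random half of $S\triangle T$. The events $\{a\in T,\,b\in S\}$ and $\{a,b\in T\}$ are then equally likely unless $a,b\in S\triangle T$. In that case their probabilities are in the ratio $W:(W-1)$. Subtracting,
\begin{equation}\label{eq:cov}
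\frac N{N-1}(q_aq_b-\theta)=\Pr(\mathcal E)\,\E[1/W\mid\mathcal E].
\end{equation}

Fix $T$ with $a\in T$ and $b\notin T$. Then $|S\cap T|$ has mean $t(p+o(1))$. Now condition also on $b\in S$. This lowers all the other marginals of $S$, by at most $1$ in total. The variable $|S\cap T|=t-W$ remains Poisson binomial, and $W\ge1$.

If $t\to\infty$, Hoeffding's inequality gives $W\sim t(1-p)$ with probability $1-o(1/t)$. If $t$ is bounded, then $p\to0$ and $W=t$ with probability $1-o(1)$. In both cases $\E|t(1-p)/W-1|=o(1)$. The further condition $a\notin S$ has probability at least $1/3$, so
\[
\E[1/W\mid\mathcal E]=\frac{1+o(1)}{t(1-p)}.
\]

Since $\Pr(\mathcal E)\le q_av_b/(N-1)$, equation \eqref{eq:cov} first gives $\theta=q_aq_b(1-O(1/t))$. As $q_b/t=o(1)$, we get $\Pr(a\in T,\,b\notin T)=q_a(1-p+o(1))$. The same estimate for the other $N-1$ columns gives $\Pr(b\in S,\,a\notin S\mid T)=q_b(1-p+o(1))$ for each $T$ as above. So $\Pr(\mathcal E)\sim q_aq_b(1-p)^2$, and \eqref{eq:cov} gives the lemma.
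\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:enum}]
Suppose $N>v_a\ge v_b\ge1$, and let $v'$ be obtained from $v$ by moving one unit from $b$ to $a$. Group the matrices according to their rows other than $a$ and $b$. These rows determine the number $Y$ of columns containing both $a$ and $b$, and the set of $s=v_a+v_b-2Y$ columns containing exactly one. There are $\binom s{v_a-Y}$ completions with row sums $v$, and $\binom s{v_a+1-Y}$ with row sums $v'$. Hence
\begin{equation}\label{eq:ratio}
\frac{P_N(v')}{P_N(v)}=\E\frac{v_b-Y}{v_a+1-Y}=1-\frac{v_a-v_b+1}{v_a+1}\sum_{k=0}^{v_b}\frac{\E(Y)_k}{(v_a)_k},
\end{equation}
where the expectation is for row sums $v$. We used the identity $\sum_{k=0}^{Y}(Y)_k/(v_a)_k=(v_a+1)/(v_a+1-Y)$.

The same argument applies when rows $a$ and $b$ are independent uniform subsets of $[N]$. Then $\E(Y)_k/(v_a)_k=(v_b)_k/(N)_k$, and the left side of \eqref{eq:ratio} becomes
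\[
\varrho=\frac{\binom N{v_a+1}\binom N{v_b-1}}{\binom N{v_a}\binom N{v_b}}=\frac{v_b}{v_a+1}\cdot\frac{N-v_a}{N-v_b+1}.
\]

Now assume $Q_N(v)\le\Lambda$. Then $\max_i|q_i-p|\le\sqrt{\Lambda m/N}=o(1)$. Exposing $k$ columns one at a time, Lemma~\ref{lem:tworows} gives
\[
\frac{\E(Y)_k}{(v_a)_k}=\frac{(v_b)_k}{(N)_k}\prod_{l<k}(1-\eps_l),
\]
where $0\le\eps_l\le1$ for all $l$, and $\eps_l\sim(1-p)/t$ uniformly for $l\le\sqrt N$. Subtracting the two versions of \eqref{eq:ratio},
\[
\frac{P_N(v')}{P_N(v)}-\varrho=\frac{v_a-v_b+1}{v_a+1}\cdot\frac{v_b}{Nt}\cdot\Sigma,\qquad\Sigma=\sum_{k=1}^{v_b}\frac{(v_b-1)_{k-1}}{(N-1)_{k-1}}\;t\Bigl(1-\prod_{l<k}(1-\eps_l)\Bigr).
\]
For fixed $k$, the $k$th term of $\Sigma$ is $kp^{k-1}(1-p)+o(1)$. (If $t$ is bounded and $k\ge2$, both quantities are $o(1)$.) The terms with $k\le\sqrt N$ are at most $Ck(2/3)^{k}$, and the others total $O(t(2/3)^{\sqrt N})=o(1)$. So $\Sigma\sim1/(1-p)$. Dividing by $\varrho\sim v_b/(v_a+1)$, we obtain
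\begin{equation}\label{eq:step}
\log\frac{F_N(v')}{F_N(v)}=(1+o(1))\frac{v_a-v_b+1}{Nt(1-p)}=(1+o(1))\frac{Q_N(v')-Q_N(v)}2.
\end{equation}

Call a vector \emph{flat} if its entries differ by at most $1$. A flat vector $v^0$ is unique up to order, and $Q_N(v^0)=o(1)$. Every $v$ is reached from a flat vector by moves of the above kind, each of which increases $Q_N$. Summing \eqref{eq:step} along such a path gives
\[
F_N(v)=(1+o(1))F_N(v^0)\,e^{Q_N(v)/2}\qquad\text{whenever }Q_N(v)\le\Lambda.
\]

Finally, both $P_N$ and $P_N/F_N$ are probability distributions, the second being multivariate hypergeometric. Under each, any two normalized coordinates converge with all moments to independent standard Gaussians, so $Q_N\to1$ in probability. Summing the last display, with $\Lambda\ge2$, over the vectors with $Q_N=1+o(1)$ gives $F_N(v^0)\to e^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:crude}]
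Let $\mathsf b$ be the mass function of $\operatorname{Bin}(N,p)$. By Stirling's formula, $P_N(v)\asymp F_N(v)\sqrt m\,\sigma\prod_i\mathsf b(v_i)$, and
\[
\frac c\sigma\,e^{-C(k-Np)^2/\sigma^2}\le\mathsf b(k)\le\frac C\sigma\qquad(0\le k\le N).
\]
With Theorem~\ref{thm:enum}, this gives the lower bound, as well as $P_N(v^0)\le C^m\sigma^{1-m}$.

The first equality in \eqref{eq:ratio} shows that $P_N(v')/P_N(v)\le v_b/(v_a+1)$ for every move. Hence $P_N(v)\prod_iv_i!$ is largest at flat vectors. Let $\mathsf p$ be the Poisson mass function with mean $Np$. Since $v$ and $v^0$ have the same total,
\[
P_N(v)\le P_N(v^0)\prod_i\frac{\mathsf p(v_i)}{\mathsf p(v_i^0)}.
\]
By Stirling's formula again, each factor is at most $C\exp(-c(v_i-Np)^2/(v_i+Np))$.
\end{proof}

\section{Conclusion and future directions}

In both models, the first moment predicts the discrepancy asymptotically for all sizes and densities. We have not proved the stronger statement $\disc(\cH)=r^*+O(1)$ when $r^*\to\infty$, and we have not determined the exact threshold for discrepancy $1$ when $n$ is odd.

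Our proofs are algorithmic only when $m\gg n$. At the other end, Altschuler and Niles-Weed~\cite{ANW22} conjecture that constant discrepancy is hard to achieve efficiently in $\cH_2$ with $p=1/2$ and $n$ of order $m\log m$. Corollary~\ref{cor:threshold} raises the same question for $\cH_1$ with $n$ of order $m\log t$.

\end{document}
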